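# The threshold for zeros and approximations of Holant polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the edge weights of a Holant polynomial may be before approximation becomes hard, given only a bound $\Delta$ on the degrees and a bound $r$ on the normalised signature values. For every $r$ there is a threshold below which there are no zeros and there is an FPTAS, and above which approximation is #P-hard. For $r\ge 0.2065$ we compute this threshold exactly, which gives the optimal form of the main theorem of Casel, Fischbeck, Friedrich, Göbel and Lagodzinski. In this range we also give an FPRAS for complex weights that works at the threshold itself and runs in time linear in $\Delta$. For Holant problems on $\kappa+1$ colours we show that the threshold is $r=(1+o(1))(\kappa+1)^{-\Delta/2}$.

## 1 Introduction

For several vertex spin systems, the point at which complex zeros first appear is known to be the point at which approximating the partition function becomes hard. This article proves such a statement for edge spin systems with arbitrary local interactions, which we describe in the Holant framework.

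Let $D=\{0,1,\dots,\kappa\}$ and let $\mathcal F$ be a set of *signatures*, that is, functions $f\colon D^k\to\mathbb C$. An instance consists of a finite simple graph $G=(V,E)$ on $n$ vertices and a map $\pi$ that gives each vertex $v$ a signature $f_v\in\mathcal F$ on the set $E(v)$ of its incident edges. Its *Holant polynomial* is
$$
Z_{\mathcal F}(G,\pi,\mathbf z)=\sum_{\sigma\in D^E}\prod_{v\in V}f_v(\sigma|_{E(v)})\prod_{e\in E}z_{\sigma(e)},\qquad \mathbf z=(z_0,\dots,z_\kappa).
$$
The *Holant problem* is the case $\mathbf z=\mathbf 1$. We consider signatures in $\mathcal F_0=\{f\mid f(\mathbf 0)\ne0\}$ and weights with $z_0\neq0$, and we put
$$
r(f)=\max_{x\ne\mathbf 0}\frac{|f(x)|}{|f(\mathbf 0)|},\qquad r(\mathcal F)=\sup_{f\in\mathcal F}r(f),\qquad \lambda(\mathbf z)=\sum_{i=1}^{\kappa}\frac{|z_i|}{|z_0|}.
$$
Throughout, $\Delta\ge3$, $d=\Delta-1$, and all graphs have maximum degree at most $\Delta$.

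An *$\varepsilon$-approximation* of $Z$, for $0<\varepsilon<1$, is a number $Z\mathrm e^{\zeta}$ with $|\zeta|\le\varepsilon$. An FPTAS computes one in time polynomial in $n$ and $1/\varepsilon$, and an FPRAS does so with probability at least $3/4$. Running times count arithmetic operations, signature evaluations and uniform random draws.

The main theorem of Casel et al. [7, Theorem 1.1] gives an FPTAS when
$$
\max_{i\ge1}\frac{|z_i|}{|z_0|}<\frac1{\mathrm e^2\Delta\kappa\, r_1(r_1+1)},\qquad r_1=\max\{1,r(\mathcal F)\}. \tag{1}
$$
We replace (1) by the best possible condition. Define
$$
\lambda^*(\Delta,r)=\max_{w\ge1}\,(w-1)\Big(\frac{1+r}{r\,w^{d}}-1\Big),\qquad
r_0(\Delta)=\Big(3\big(1-\tfrac2{3d}\big)^{-d}-1\Big)^{-1}.
$$
We have $r_0(3)=4/23$, and $r_0(\Delta)<(3\mathrm e^{2/3}-1)^{-1}<0.2065$ for all $\Delta$. In particular, $r=r_1$ is always allowed in our main theorem.

**Theorem 1.1.** *Let $r\ge r_0(\Delta)$.*

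1. *If $\lambda(\mathbf z)\le\lambda^*(\Delta,r)$ and $\mathcal F\subseteq\mathcal F_0$ has $r(\mathcal F)\le r$, then $Z_{\mathcal F}(G,\pi,\mathbf z)\neq0$ for all $G$ and $\pi$, and it admits an FPRAS. If $\lambda(\mathbf z)<\lambda^*(\Delta,r)$, it admits an FPTAS.*
2. *If $\mathbf z$ is algebraic and $\lambda(\mathbf z)>\lambda^*(\Delta,r)$, then there is a finite $\mathcal F\subseteq\mathcal F_0$ with $r(\mathcal F)\le r$ for which approximating $|Z_{\mathcal F}(G,\pi,\mathbf z)|$ within a factor $1.01$ is #P-hard, even on instances where it is non-zero.*

A sharp transition exists for smaller $r$ too. Call a pair $(r,\lambda)$ of positive reals *vanishing* if $Z_{\mathcal F}(G,\pi,\mathbf z)=0$ for some instance, over some domain, with $r(\mathcal F)\le r$ and $\lambda(\mathbf z)\le\lambda$. Call it *zero-free* otherwise. Let
$$
\lambda_c(\Delta,r)=\inf\{\lambda\mid (r,\lambda)\text{ is vanishing}\},\qquad r_c(\Delta,\lambda)=\inf\{r\mid (r,\lambda)\text{ is vanishing}\}.
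$$
These two functions describe the same curve (Lemma 2.1).

**Theorem 1.2.** *Let $r>0$.*

1. *If $\lambda(\mathbf z)<\lambda_c(\Delta,r)$, then $Z_{\mathcal F}(G,\pi,\mathbf z)$ admits an FPTAS for every $\mathcal F\subseteq\mathcal F_0$ with $r(\mathcal F)\le r$.*
2. *If $\mathbf z$ is algebraic and $\lambda(\mathbf z)>\lambda_c(\Delta,r)$, then the conclusion of Theorem 1.1(2) holds.*

Holant problems have $\lambda(\mathbf z)=\kappa$, so their computational threshold is $r_c(\Delta,\kappa)$. We locate it asymptotically.

**Theorem 1.3.** *Let $\lambda>0$ and $N=(1+\lambda)^{\Delta/2}$. Then*
$$
\frac1{\big(1+2/\sqrt{1+\lambda}\,\big)N-1}\le r_c(\Delta,\lambda)\le\frac1{N-1},
$$
*and $N\,r_c(\Delta,\lambda)\to1$ as $N\to\infty$, uniformly in $\Delta$ and $\lambda$. In particular, Holant problems with $r(\mathcal F)\le(\sqrt2-1)(\kappa+1)^{-\Delta/2}$ admit an FPTAS, and their threshold is $(1+o(1))(\kappa+1)^{-\Delta/2}$ as $\Delta+\kappa\to\infty$.*

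The exponent in the running time of the FPTAS depends on $\Delta$, on $\kappa$ and on the distance to the threshold. With randomness it becomes an absolute constant.

**Theorem 1.4.** *Let $r\ge r_0(\Delta)$, $r(\mathcal F)\le r$ and $\lambda(\mathbf z)\le(1-\delta)\lambda^*(\Delta,r)$ with $0\le\delta<1$. Then $Z_{\mathcal F}(G,\pi,\mathbf z)$ admits an FPRAS with expected running time*
$$
\mathcal O\big(\kappa+\Delta n^2\varepsilon^{-2}\min\{n,1/\delta\}\big),
$$
*where the implied constant is absolute.*

### 1.1 Methodology

We delete one vertex at a time and bound ratios of partition functions, as Shearer [19], Dobrushin [9] and Scott and Sokal [17] do for the independence polynomial. A deletion leaves colours on the boundary edges. Our induction charges a weight to each vertex that sees a non-zero boundary colour, and this weight depends on the number of edges the vertex has left. The weights are chosen so that nothing is lost on trees, while their decrease with the degree pays for the edges that close cycles.

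**Deterministic algorithms.** We pass from zero-freeness to an FPTAS by the method of Barvinok [2] and Patel and Regts [15]. For the constant in Theorem 1.3 we use the Kotecký–Preiss condition [13] and bound the sum of polymer weights by percolation probabilities. Percolation is a classical tool for counting connected sets, and Blanca, Cannon and Perkins [5] use it to sample polymers.

**Randomised algorithms.** We expand the denominator of the deletion recursion as a geometric series and sample one term. This gives a bounded unbiased estimator whose cost is that of a branching process, and the process becomes critical exactly at $\lambda^*$. Yin and Zhang [20] use the same kind of expansion for deterministic algorithms for vertex spin systems. The cost analysis is in the spirit of the recursive sampler of Anand and Jerrum [1].

**Hardness.** From any instance with value zero we build a gadget that multiplies an edge weight by an arbitrarily large factor. We then reduce from the matching polynomial, using a theorem of Bezáková, Galanis, Goldberg and Štefankovič [4]. Zeros were previously linked to hardness for the hard-core model [6] and the Ising model [10].

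### 1.2 Related literature and discussion of our results

**Holant polynomials.** To our knowledge, (1) is the best published bound for general signatures. We show in Lemma 2.2 that
$$
\lambda^*(\Delta,r)\ge\frac1{4(\Delta-1)r(r+1)},
$$
so our region always contains (1). For $\kappa=r=1$ the radius grows from $0.0226$ to $0.0785$ when $\Delta=3$, and from $0.0677/\Delta$ to about $0.1448/\Delta$ for large $\Delta$. Since our region is an $\ell_1$-ball, a single weight may be larger by a further factor $\kappa$.

Methods based on the stability of local polynomials [3, 11] give strong results for particular signatures. Using only $r(f)\le r$, Asano contraction on discs gives the Boolean radius $((1+1/r)^{1/\Delta}-1)^2$, which has order $\Delta^{-2}$. Shao and Shi [18] prove zero-freeness near the non-negative weights for log-concave signatures. The complexity of exact evaluation on the Boolean domain was classified by Liu, Meng and Wang [14].

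**Holant problems.** Theorem 1.2 of [7] requires
$$
r(\mathcal F)<\max\{(2\sqrt{\mathrm e})^{-1}(\Delta\kappa\mathrm e)^{-\Delta/2},\ 0.2058(\kappa+1)^{-\Delta}\}.
$$
Regts [16] treats signatures close to the all-ones function. One can also bound a polymer weight by a product of Frobenius norms, as Cheng [8] does for tensor networks near a product tensor. With the usual count of connected sets, that argument reaches $r$ of order $\Delta^{-1}(\kappa+1)^{-\Delta/2}$. Theorem 1.3 removes the factor $\Delta^{-1}$ and identifies the optimal constant. For Boolean Holant problems with $\Delta=3$ we obtain the exact threshold $4/23\approx0.174$ (Corollary 4.2), where [7] gives $0.026$.

**What remains open.** For $r<r_0(\Delta)$ we have no closed form for $\lambda_c$, and we do not settle the complexity at $\lambda_c$ itself. The identity $\lambda_c=\lambda^*$ is false for small $r$: taking $w=2$ shows that $\lambda^*$ grows like $1/r$, whereas $\lambda_c\le(1+1/r)^{2/\Delta}-1$ by Lemma 2.4. Our hardness results concern the worst signature set with a given $r$, and particular sets, such as matchings, can be tractable on larger regions.

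## 2 Boolean Holant polynomials

This section shows that the thresholds are already attained on the Boolean domain, and exhibits the two families of instances that bound them.

Dividing by $z_0^{|E|}\prod_vf_v(\mathbf 0)$, we assume from now on that $z_0=1$ and $f_v(\mathbf 0)=1$. We write $|x|$ for the number of non-zero entries of $x$, and $\mathbf z^x=\prod_jz_{x_j}$. For Boolean instances, $Z(G,\pi,z)$ denotes the value at $\mathbf z=(1,z)$.

**Lemma 2.1.**

1. *If $(r,\lambda)$ is vanishing, then $Z(G,\pi,\lambda)=0$ for a Boolean instance with all $r(f_v)\le r$.*
2. *Let $\lambda=\lambda(\mathbf z)$. Every Boolean signature $f$ has a counterpart $\tilde f$ on $D$, with $r(\tilde f)=r(f)$, such that $Z(G,\tilde\pi,\mathbf z)=Z(G,\pi,\lambda)$ for all Boolean instances. If $f$ and $\mathbf z$ are algebraic, so is $\tilde f$.*
3. *We have $\lambda<\lambda_c(\Delta,r)$ if and only if $r<r_c(\Delta,\lambda)$. The same holds with both inequalities reversed.*

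*Proof.* (1) Take an instance with value zero and give each edge $e$ its own copy $(z_{e,1},\dots,z_{e,\kappa})$ of the weights. As a function of one copy, the value is $c_0+\sum_{i\ge1}c_iz_{e,i}$. If $j\ge1$ maximises $|c_j|$, then $|c_0|\le\lambda|c_j|$, so $c_0+c_j\zeta_e=0$ for some $|\zeta_e|\le\lambda$. Set $z_{e,j}=\zeta_e$ and set the other entries of this copy to zero. The value is still zero.

Do this for each edge in turn. Every edge now uses at most one non-zero colour, which we rename $1$. Finally, give $e$ the weight $\lambda$ and move the factor $\zeta_e/\lambda$ into the signature of one of its endpoints.

(2) Choose $\omega_i$ of modulus one with $\omega_i^2z_i=|z_i|$, and $\omega_0=1$. Put $\tilde f(x)=f(\bar x)\prod_j\omega_{x_j}$, where $\bar x$ is the indicator vector of the non-zero entries of $x$. Summing over the non-zero colours of an edge gives the factor $\sum_{i\ge1}\omega_i^2z_i=\lambda$.

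(3) Replacing $f(x)$ by $s^{-|x|}f(x)$ and $z_i$ by $s^2z_i$ for $i\geq1$ does not change the value. So if $(r,\lambda)$ is vanishing and $t>1$, then $(r/t,t^2\lambda)$ and $(t^\Delta r,\lambda/t^2)$ are vanishing. Hence a pair is vanishing after a small decrease of $\lambda$ exactly when it is vanishing after a small decrease of $r$. Likewise, it is zero-free after a small increase of $\lambda$ exactly when it is zero-free after a small increase of $r$. ∎

For $w>1$ and $0\le k\le\Delta$ we use the notation
$$
b_k=1+r-rw^k,\qquad a_k=\frac{rw^k}{b_k}. \tag{2}
$$

**Lemma 2.2.** *The maximum defining $\lambda^*=\lambda^*(\Delta,r)$ is attained at a unique $w\in(1,2)$. For this $w$ and $y=1-1/w$,*
$$
1+\lambda^*a_d=w,\qquad dy(1+a_d)=1,\qquad b_\Delta\ge\tfrac14 .
$$
*Moreover $\lambda^*\ge(4dr(r+1))^{-1}$, and if $r\ge r_0(\Delta)$ then $1+\lambda^*\le w^2$.*

*Proof.* The function being maximised has derivative $\frac{1+r}r(1-y)^d(1-dy)-1$ with respect to $w$. As $y$ goes from $0$ to $1/d$ this decreases from $1/r$ to $-1$, and it is negative afterwards. So the maximiser is given by the unique $y\in(0,1/d)$ with
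$$
(1-y)^d(1-dy)=\frac r{1+r}, \tag{3}
$$
and $w<2$. The maximum equals $(w-1)/a_d$. By (3) we have $rw^d=(1+r)(1-dy)$, so
$$
b_d=(1+r)dy,\qquad 1+a_d=\frac1{dy},\qquad b_\Delta=\frac{(1+r)(d-1)y}{1-y}.
$$
The left side of (3) is at least $(1-dy)^2\ge1-2dy$. Thus $(1+r)dy\ge\frac12$ and $b_\Delta\ge\frac{d-1}{2d}\ge\frac14$.

For the lower bound on $\lambda^*$, evaluate the function at $1+s$ with $s=1/(2d(1+r))$, and use $(1+s)^{-d}\ge1-ds$.

Finally, $r_0(\Delta)$ is the value of $r$ for which (3) gives $dy=2/3$. For $r\ge r_0(\Delta)$ we therefore have $dy\le2/3$ and $a_d\ge1/2$. Hence $1+\lambda^*\le1+2(w-1)\le w^2$. ∎

**Lemma 2.3.** *For all $r>0$ we have $\lambda_c(\Delta,r)\le\lambda^*(\Delta,r)$.*

*Proof.* Consider the complete $d$-ary tree of height $h$, with signatures equal to $-r$ on all non-zero inputs. Let $Z_h(z)$ be its Holant polynomial. Let $Y_h(z)$ be the same sum with the root's signature replaced by the constant $-r$. Then $Z_0=1$, $Y_0=-r$ and
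$$
Z_{h+1}=(1+r)Z_h^d-r(Z_h+zY_h)^d,\qquad Y_{h+1}=-r(Z_h+zY_h)^d .
$$
Suppose that $\lambda>\lambda^*$ and that $(r,\lambda)$ is zero-free. Since $Z_h(0)=1$, continuity gives $Z_h(-\lambda)>0$ for all $h$. Put $w_h=1-\lambda Y_h(-\lambda)/Z_h(-\lambda)$, so that $w_0>1$. Positivity of $Z_{h+1}(-\lambda)$ means that $rw_h^d<1+r$. By induction and the definition of $\lambda^*$,
$$
w_{h+1}-1=\frac{\lambda rw_h^d}{1+r-rw_h^d}\ge\frac\lambda{\lambda^*}(w_h-1)>0 .
$$
So $w_h\to\infty$, which contradicts $rw_h^d<1+r$. ∎

**Lemma 2.4.** *With $N=(1+\lambda)^{\Delta/2}$, the pair $(1/(N-1),\lambda)$ is vanishing.*

*Proof.* Let $G$ be $\Delta$-regular and give every vertex the signature $(1-s)\mathbb 1[x=\mathbf 0]+s$, where $s\ne1$. Let $e(S)$ be the number of edges inside $S$. Expanding the product over the vertices gives
$$
Z(G,\pi,\lambda)=(1-s)^nP\Big(\frac s{1-s}\Big),\qquad P(\zeta)=\sum_{S\subseteq V}(1+\lambda)^{e(S)}\zeta^{|S|}.
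$$
The polynomial $P$ has degree $n$, constant term $1$ and leading coefficient $N^n$. So it has a root $\zeta$ with $|\zeta|\le1/N$. Take $s=\zeta/(1+\zeta)$, which has $|s|\le1/(N-1)$. ∎

## 3 Holants with boundary conditions

We now prove the zero-freeness criterion on which the algorithms rest.

**Definition 3.1.** A number $w>1$ is *admissible* for $(r,\lambda)$ if, in the notation (2),
$$
b_\Delta>0,\qquad 1+\lambda a_d\le w,\qquad 1+\lambda\le w^2 .
$$

Fix an admissible $w$ and an instance with $r(\mathcal F)\le r$ and $\lambda(\mathbf z)\le\lambda$. Admissibility survives a decrease of $\lambda$, and colours of weight zero can be dropped. So we may assume that $\lambda=\lambda(\mathbf z)>0$ and that all $z_i\neq0$. Since $b_k$ is positive and decreasing in $k$,
$$
a_k\ge w\,a_{k-1}>0\qquad(1\le k\le\Delta). \tag{4}
$$

For $U\subseteq V$, let $\partial U$ be the set of edges with exactly one endpoint in $U$, and let $\deg_U$ denote degrees in $G[U]$. A *boundary condition* is a map $\tau\colon\partial U\to D$. A vertex of $U$ is *active* if it meets an edge $e\in\partial U$ with $\tau(e)\neq0$, and $A(\tau)$ is the set of active vertices. Define
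$$
Z(U,\tau)=\sum_{\sigma\in D^{E(G[U])}}\mathbf z^\sigma\prod_{u\in U}f_u\big((\sigma\cup\tau)|_{E(u)}\big),\qquad W(U,\tau)=\prod_{u\in A(\tau)}a_{\deg_U(u)} .
$$
Write $Z(U)=Z(U,\mathbf 0)$, so that $Z(V)$ is the Holant polynomial. When $Z(U)\ne0$, put
$$
q(U,\tau)=\frac{Z(U,\tau)}{Z(U)\,W(U,\tau)} .
$$

**Deleting a vertex.** Let $v\in U$ have neighbours $u_1,\dots,u_k$ in $U$. Put $k_j=\deg_U(u_j)$ and $U'=U\setminus\{v\}$. For $x\in D^k$, let $\tau^x$ be the boundary condition of $U'$ that gives $vu_j$ the colour $x_j$ and agrees with $\tau$ elsewhere. Let $f_v(\tau,x)$ be the value of $f_v$ on the colours given by $\tau$ and $x$. Then
$$
Z(U,\tau)=\sum_{x\in D^k}f_v(\tau,x)\,\mathbf z^x\,Z(U',\tau^x). \tag{5}
$$

We rewrite (5) as an expectation. For $c\in D$ let
$$
\omega_j(c)=\begin{cases}|z_c|\,a_{k_j-1}/a_{k_j}&\text{if }u_j\in A(\tau),\\ |z_c|\,a_{k_j-1}&\text{if }u_j\notin A(\tau),\ c\ne0,\\ 1&\text{if }u_j\notin A(\tau),\ c=0.\end{cases}
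$$
Only the vertices $u_j$ change their degree or become active. Hence
$$
|\mathbf z^x|\,W(U',\tau^x)=W'\prod_{j=1}^k\omega_j(x_j),\qquad\text{where } W'=\prod_{u\in A(\tau)\setminus\{v\}}a_{\deg_U(u)}.
$$
Let $\theta_j=\sum_c\omega_j(c)$. If $u_j$ is active, then $\theta_j\le(1+\lambda)/w\le w$ by (4). Otherwise $\theta_j\le1+\lambda a_d\le w$. So $\Theta_\tau=\prod_j\theta_j$ satisfies $\Theta_\tau\le w^k$.

Let $\nu_\tau$ be the product distribution on $D^k$ with marginals $\omega_j/\theta_j$, and let
$$
\phi_\tau(x)=\frac{f_v(\tau,x)}r\cdot\frac{\mathbf z^x}{|\mathbf z^x|}.
$$
Then $|\phi_\tau(x)|\le1$ whenever $v$ is active or $x\neq\mathbf 0$. If $Z(U')\neq0$, equation (5) becomes
$$
\frac{Z(U,\tau)}{Z(U')}=W'\,r\,\Theta_\tau\ \mathbb E_{x\sim\nu_\tau}\big[\phi_\tau(x)\,q(U',\tau^x)\big].
$$

We need two cases of this identity. For $\tau=\mathbf 0$ the term $x=\mathbf 0$ has probability $1/\Theta_{\mathbf 0}$ and contributes $1$. Let $\nu^+$ be $\nu_{\mathbf 0}$ conditioned on $x\ne\mathbf 0$. Then
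$$
\frac{Z(U)}{Z(U')}=1+\beta Y,\qquad \beta=r(\Theta_{\mathbf 0}-1),\qquad Y=\mathbb E_{x\sim\nu^+}\big[\phi_{\mathbf 0}(x)\,q(U',\mathbf 0^x)\big], \tag{6}
$$
where $\beta=Y=0$ if $k=0$. If $v$ is active under $\tau$, then $W(U,\tau)=a_kW'$, and so
$$
\frac{Z(U,\tau)}{Z(U')W(U,\tau)}=\alpha X,\qquad\alpha=\frac{r\Theta_\tau}{a_k},\qquad X=\mathbb E_{x\sim\nu_\tau}\big[\phi_\tau(x)\,q(U',\tau^x)\big]. \tag{7}
$$
From $\Theta_{\mathbf 0},\Theta_\tau\le w^k$ we obtain
$$
0<\alpha\le b_k\le1-\beta\le1 . \tag{8}
$$

**Lemma 3.2.** *If $w$ is admissible for $(r,\lambda)$, then for all $U$, all $\tau$ and all $v\in U$,*
$$
Z(U)\ne0,\qquad|q(U,\tau)|\le1,\qquad|Z(U)|\ge b_\Delta\,|Z(U\setminus\{v\})| .
$$
*In particular, $(r,\lambda)$ is zero-free.*

*Proof.* We use induction on $|U|$, starting from $Z(\emptyset)=1$. Let $v\in U$. The induction hypothesis for $U'$ gives $|Y|\le1$. By (6),
$$
|Z(U)/Z(U')|\ge1-\beta\ge b_k\ge b_\Delta>0.
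$$
Clearly $q(U,\mathbf 0)=1$. If $\tau\neq\mathbf 0$, choose $v$ to be active. Then $|X|\le1$, and (6) and (7) give
$$
q(U,\tau)=\frac{\alpha X}{1+\beta Y}. \tag{9}
$$
By (8), this has modulus at most $\alpha/(1-\beta)\le1$. ∎

## 4 Deterministic algorithms

### 4.1 Holant polynomials

**Lemma 4.1.** *If $r\ge r_0(\Delta)$, then $(r,\lambda^*(\Delta,r))$ is zero-free and $\lambda_c(\Delta,r)=\lambda^*(\Delta,r)$.*

*Proof.* The number $w$ of Lemma 2.2 is admissible for $(r,\lambda^*)$. Apply Lemmas 3.2 and 2.3. ∎

**Corollary 4.2.** $r_c(3,1)=4/23$.

*Proof.* For $d=2$ and $r=4/23=r_0(3)$, equation (3) gives $y=1/3$. So $w=3/2$, $a_d=1/2$ and $\lambda_c(3,r)=\lambda^*=1$. Now use Lemma 2.1(3). ∎

The step from zero-freeness to an algorithm follows [2, 15]. We include it for completeness.

*Proof of Theorem 1.2(1).* For $F\subseteq E$ define
$$
p_F(t)=\sum_{\sigma:\ \operatorname{supp}\sigma\subseteq F}t^{|\sigma|}\,\mathbf z^\sigma\prod_{v\in V}f_v(\sigma|_{E(v)}).
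$$
Then $p_F(0)=1$, and we want to approximate $p_E(1)$. Fix $\varrho>1$ with $\varrho\lambda(\mathbf z)<\lambda_c(\Delta,r)$. The polynomial $p_E$ has at most $|E|$ roots $\zeta$, all of modulus greater than $\varrho$. The $k$-th Taylor coefficient of $\log p_E$ is $-\frac1k\sum_\zeta\zeta^{-k}$, which has modulus at most $|E|\varrho^{-k}$. So the first $m=\mathcal O(\log(n/\varepsilon))$ coefficients determine $\log p_E(1)$ up to an additive error $\varepsilon$.

By Möbius inversion,
$$
\log p_E=\sum_{F\subseteq E}g_F,\qquad g_F=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\log p_{F'} .
$$
If each edge is given its own variable in place of $t$, then $g_F$ collects the monomials of $\log p_F$ that contain every variable of $F$. Hence $g_F$ is divisible by $t^{|F|}$. It vanishes if $F$ is disconnected, because $p_F$ then factorises over the components.

So only connected sets $F$ of at most $m$ edges matter. Each is the edge set of a walk of length at most $2m$, so they can be listed in time $n\Delta^{\mathcal O(m)}$. For each of them, the first $m$ coefficients of $g_F$ can be computed from the definition in time $(\kappa+1)^{\mathcal O(m)}$. The total is polynomial in $n/\varepsilon$. ∎

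### 4.2 Holant problems

Lemma 3.2 will give Theorem 1.3 up to a constant factor. For the sharp constant we use polymers.

**Theorem 4.3** (Kotecký and Preiss [13]). *Consider a finite set of polymers with complex weights $\Phi$ and a symmetric, reflexive incompatibility relation $\not\sim$. Suppose that a function $a\geq0$ satisfies $\sum_{\gamma'\not\sim\gamma}|\Phi(\gamma')|\mathrm e^{a(\gamma')}\le a(\gamma)$ for all $\gamma$. Then $\sum_\Gamma\prod_{\gamma\in\Gamma}\Phi(\gamma)\ne0$, where $\Gamma$ ranges over the pairwise compatible sets.*

**Lemma 4.4.** *Let $p=\lambda/(1+\lambda)$, $m=p\Delta$ and $N=(1+\lambda)^{\Delta/2}$. If $m\ge20$ and $rN\le\exp(-(17+\ln m)/m)$, then $(r,\lambda)$ is zero-free.*

*Proof.* The polymers are the sets $S\subseteq V$ with $|S|\ge2$ and $G[S]$ connected. Two polymers are compatible if they are disjoint. Let $\Phi(S)$ be the total weight of the assignments whose non-zero edges form a connected graph with vertex set $S$. Splitting an assignment into its components shows that the polymer partition function is the Holant polynomial.

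Let $P_t(S)$ be the probability that $G[S]$ stays connected when each edge is kept independently with probability $t$. Put $h=h(S)=\Delta|S|-2e(S)$. Then $h\ge|\partial S|$. Also $h\ge\Delta-(|S|-1)$, since $G$ is simple. Summing over the non-zero colours gives
$$
|\Phi(S)|\le r^{|S|}(1+\lambda)^{e(S)}P_p(S)=(rN)^{|S|}(1-p)^{h/2}P_p(S). \tag{10}
$$

We first compare $P_p(S)$ with $P_{p/4}(S)$. Give the edges of $G[S]$ independent uniform labels in $[0,1]$, and let $H_t$ be the spanning subgraph formed by the edges with label at most $t$. Let $K$ be the number of components of $H_{p/8}$.

Condition on $H_{p/8}$ and $H_p$. If $H_p$ is connected, then some $K-1$ edges of $H_p\setminus H_{p/8}$ join up these components. Each of them lies in $H_{p/4}$ independently with probability $1/7$. Therefore
$$
P_{p/4}(S)\ge\mathbb E\big[\mathbb 1[H_p\text{ connected}]\,7^{-K}\big]\ge P_p(S)\,\mathbb E[7^{-K}]\ge P_p(S)\,7^{-\mathbb E K}. \tag{11}
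$$
The second step is Harris' inequality [12], which says that two non-increasing functions of independent variables are non-negatively correlated. The third is Jensen's inequality.

Next we bound $\mathbb EK$. The component of $u$ has at least $1+\deg_{H_{p/8}}(u)$ vertices, so $\mathbb EK\le\sum_{u\in S}g(\deg_S(u))$, where
$$
g(j)=\mathbb E\Big[\frac1{1+\mathrm{Bin}(j,p/8)}\Big]=\int_0^1(1-pt/8)^j\,\mathrm dt .
$$
The function $g$ is convex, with $g(0)=1$ and $g(\Delta)\le8/m$. So $g(j)\le8/m+(\Delta-j)/\Delta$ for $0\le j\le\Delta$, and
$$
\mathbb EK\le8|S|/m+h/\Delta. \tag{12}
$$

Let $\psi(S)=P_{p/4}(S)(1-p/4)^{|\partial S|}$. This is the probability that $S$ is a cluster of percolation on $G$ with parameter $p/4$. Hence $\sum_{S\ni v}\psi(S)\le1$ for every vertex $v$. Since $1-p/4\ge(1-p)^{1/4}$, we have $P_{p/4}(S)\le\psi(S)(1-p)^{-h/4}$. Together with (10)–(12) and $1-p\le\mathrm e^{-m/\Delta}$, this gives
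$$
|\Phi(S)|\,\mathrm e^{|S|/m}\le\psi(S)\,\big(rN\,7^{8/m}\mathrm e^{1/m}\big)^{|S|}\big(7\mathrm e^{-m/4}\big)^{h/\Delta}.
$$
The first bracket is at most $m^{-1/m}\le m^{-1/\Delta}$, because $1+8\ln7<17$. The second is at most $1/m$, because $m\ge20$. As $|S|+h>\Delta$, the right side is at most $\psi(S)/m$.

Summing over the polymers that meet a fixed polymer $S_0$ gives at most $|S_0|/m$. So Theorem 4.3 applies with $a(S)=|S|/m$. ∎

*Proof of Theorem 1.3.* The upper bound is Lemma 2.4. For the lower bound take $w=\sqrt{1+\lambda}$ and $r=((w+2)w^d-1)^{-1}$. Then $1+r=r(w+2)w^d$, so
$$
b_\Delta=2rw^d>0,\qquad a_d=\frac1{w+1},\qquad 1+\lambda a_d=w.
$$
Thus $w$ is admissible and Lemma 3.2 applies. This is the claimed bound, since $(w+2)w^d=(1+2/w)N$.

The upper bound gives $\limsup Nr_c\le1$ as $N\to\infty$. With $m$ as in Lemma 4.4 we have $\ln N\le\lambda\Delta/2=m(1+\lambda)/2$, so $N\to\infty$ forces $\max\{m,\lambda\}\to\infty$. If $\lambda$ is large, the lower bound just proved gives $Nr_c\ge1-o(1)$. If $m$ is large, Lemma 4.4 gives the same.

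For $\lambda=\kappa\ge1$ the lower bound exceeds $(\sqrt2-1)/N$. The statements on Holant problems now follow from Lemma 2.1(3) and Theorem 1.2, whose second part is proved in Section 6. ∎

## 5 Fast randomised algorithms

Assume the hypotheses of Theorem 1.4, and let $w$ and $y$ be as in Lemma 2.2. Then $w$ is admissible, and we use the notation of Section 3. The following procedure $\mathrm{Est}(U,\tau)$ estimates $q(U,\tau)$.

- If $\tau=\mathbf 0$, return $1$. Otherwise choose an active vertex $v$.
- Draw $J$ with $\mathbb P(J=j)=(1-\beta)\beta^j$ for $j\ge0$. Draw $x^{(0)}\sim\nu_\tau$ and $x^{(1)},\dots,x^{(J)}\sim\nu^+$ independently.
- Using independent recursive calls, return
$$
\frac{\alpha}{1-\beta}\,\phi_\tau(x^{(0)})\,\mathrm{Est}\big(U',\tau^{x^{(0)}}\big)\prod_{i=1}^J\Big(-\phi_{\mathbf 0}(x^{(i)})\,\mathrm{Est}\big(U',\mathbf 0^{x^{(i)}}\big)\Big).
$$

A call is *proper* if its boundary condition is non-zero. Put $\xi=1-\delta/2$ and $t_\ell=\sum_{i=0}^{\ell-1}\xi^i$, so that $t_\ell\le\min\{\ell,2/\delta\}$.

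**Lemma 5.1.** *The output of $\mathrm{Est}(U,\tau)$ has modulus at most $1$ and expectation $q(U,\tau)$. The expected number of proper calls in its execution is at most $|A(\tau)|\,t_{|U|}$.*

*Proof.* We use induction on $|U|$. All claims are trivial for $\tau=\mathbf 0$, so let $\tau\ne\mathbf 0$. The bound on the modulus follows from (8). The expectation is $\alpha X\sum_{j\ge0}(-\beta Y)^j$, which equals $q(U,\tau)$ by (9).

For the cost, we count the active vertices passed to the recursive calls. A neighbour $u_j$ that is not active has
$$
\theta_j\le1+\lambda a_d\le\theta:=1+(1-\delta)(w-1)<2.
$$
It therefore becomes active with probability
$$
1-\frac1{\theta_j}\le1-\frac1\theta=y\Big(1-\frac\delta\theta\Big)\le\xi y .
$$
So the first recursive call has at most $|A(\tau)|-1+k\xi y$ active vertices in expectation.

The other calls occur only if $k\geq1$. Their expected total number of active vertices is at most
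$$
\frac\beta{1-\beta}\cdot\frac{k\xi y}{1-1/\Theta_{\mathbf 0}}=k\xi y\,\frac{r\Theta_{\mathbf 0}}{1-\beta}\le k\xi y\,a_k .
$$
Since $v$ is active, it meets a boundary edge, so $k\le d$. By Lemma 2.2, the expected total over all recursive calls is at most
$$
|A(\tau)|-1+\xi dy(1+a_d)=|A(\tau)|-1+\xi.
$$
With $\ell=|U|$, the expected number of proper calls is thus at most
$$
1+(|A(\tau)|-1+\xi)\,t_{\ell-1}=t_\ell+(|A(\tau)|-1)\,t_{\ell-1}\le|A(\tau)|\,t_\ell .\qquad∎
$$

*Proof of Theorem 1.4.* Order the vertices as $v_1,\dots,v_n$ and let $U_i=\{v_i,\dots,v_n\}$, with $U_{n+1}=\emptyset$. Then $Z(V)=\prod_i\rho_i$, where $\rho_i=Z(U_i)/Z(U_{i+1})$. Lemmas 3.2 and 2.2 give $|\rho_i|\ge1/4$.

Apply (6) with $U=U_i$ and $v=v_i$. Draw $x\sim\nu^+$ and put
$$
R_i=1+\beta\,\phi_{\mathbf 0}(x)\,\mathrm{Est}(U_{i+1},\mathbf 0^x),
$$
or $R_i=1$ if $k=0$. Then $\mathbb ER_i=\rho_i$ and $|R_i-1|\le1$, so $R_i$ has variance at most $1$.

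For each $i$, average $s=\lceil512n/\varepsilon^2\rceil$ independent copies of $R_i$. Let $\hat Z$ be the product of the $n$ averages. By independence,
$$
\mathbb E\big|\hat Z/Z(V)-1\big|^2\le(1+16/s)^n-1\le\varepsilon^2/16 .
$$
By Chebyshev's inequality, $|\hat Z/Z(V)-1|\le\varepsilon/2$ with probability at least $3/4$. In that case $\hat Z$ is an $\varepsilon$-approximation.

It remains to bound the running time. We sample from $\nu^+$ by choosing the position of the first non-zero entry and then drawing the later entries independently. This also shows that $\mathbb E|x|\le1+dy<2$. By Lemma 5.1, one copy of $R_i$ causes at most $2t_n$ proper calls in expectation. Each proper call makes at most one call that is not proper.

Every call costs $\mathcal O(\Delta)$ operations. A non-zero colour is always drawn from the distribution $(|z_c|/\lambda)_{c\ge1}$, which takes constant time by the alias method after $\mathcal O(\kappa)$ preprocessing. We keep $U$, the degrees, the boundary colours and the active vertices in global tables. A call changes $\mathcal O(\Delta)$ entries and restores them when it returns. A call with boundary condition $\mathbf 0^x$ starts a new list of active vertices and uses a fresh time stamp, so that older colours and activity marks are ignored.

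The expected total is $\mathcal O(\kappa+ns\Delta t_n)$, as claimed. ∎

## 6 Hardness beyond the threshold

Let $Z_{\mathcal M}(H,\gamma)=\sum_M\gamma^{|M|}$, where $M$ ranges over the matchings of $H$. We use the following case of [4, Theorem 1].

**Theorem 6.1** (Bezáková, Galanis, Goldberg and Štefankovič). *It is #P-hard to approximate $|Z_{\mathcal M}(H,-1)|$ within a factor $1.01$ on graphs $H$ of maximum degree $3$, even when $Z_{\mathcal M}(H,-1)\neq0$.*

Let $\mathbf z$ be algebraic with $\lambda=\lambda(\mathbf z)>\lambda_c(\Delta,r)$. Then $\lambda$ is algebraic, and $r>r_c(\Delta,\lambda)$ by Lemma 2.1(3). After decreasing $r$ slightly we may assume that it is rational. By Lemma 2.1(2) it suffices to work with Boolean instances at edge weight $\lambda$.

Call a signature *available* if it is algebraic, $f(\mathbf 0)=1$ and $r(f)<r$. Fixing inputs to $0$ preserves each of these properties. A *null instance* is an instance with available signatures and value zero.

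**Lemma 6.2.** *A null instance exists.*

*Proof.* By Lemma 2.1(1), some Boolean instance with all $r(f_v)<r$ has value zero. Choose one with the fewest vertices, and fix a vertex $v$. Its value has the form
$$
Z(V\setminus\{v\})+\sum_{x\ne\mathbf 0}c_xf_v(x),
$$
where the $c_x$ do not depend on $f_v$. By minimality $Z(V\setminus\{v\})\ne0$, so some $c_x$ is non-zero.

Move all signature values on non-zero inputs, except this $f_v(x)$, to nearby algebraic numbers. Then solve the linear equation for $f_v(x)$. The solution is algebraic, and it has modulus below $r$ if the perturbation is small enough. ∎

A *gadget* is a graph with available signatures and two dangling edges, in which all degrees, counting the dangling edges, are at most $\Delta$. Its matrix $M$ has as entry $M_{ij}$ the value obtained by colouring the dangling edges $i$ and $j$, not counting their weights. Put $\Lambda=\operatorname{diag}(1,\lambda)$. Joining gadgets with matrices $M$ and $M'$ in series gives the matrix $M\Lambda M'$.

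**Lemma 6.3.** *There are gadgets with matrix $c\cdot\operatorname{diag}(1,\mu)$, where $c\neq0$, for arbitrarily large real algebraic $\mu$.*

*Proof.* **Case 1: some null instance has no $\Delta$-regular component.** Choose such an instance with the fewest vertices, and a vertex $v$ of degree below $\Delta$. Deleting $v$ creates no $\Delta$-regular component, so $Z(V\setminus\{v\})\ne0$.

Let $s=r/2$ and let $\mu$ be any positive integer. Join $v$ to a new vertex $u$ that carries both dangling edges. Extend $f_v$ to the new edge by
$$
f_v(x,0)=f_v(x),\qquad f_v(\mathbf 0,1)=s,\qquad f_v(x,1)=0\quad(x\neq\mathbf 0).
$$
With $uv$ as the first input, let $f_u(0,0,0)=1$, $f_u(1,0,0)=s/\mu$ and $f_u(1,1,1)=s$, and let $f_u$ be zero elsewhere.

The assignments that give $uv$ the colour $0$ contribute zero in total, because the instance is null. The remaining ones give the matrix
$$
\lambda s^2\mu^{-1}Z(V\setminus\{v\})\cdot\operatorname{diag}(1,\mu).
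$$

**Case 2: every null instance has a $\Delta$-regular component.** The value of an instance is the product of the values of its components. So there is a connected null instance, and it is $\Delta$-regular. Cut an edge that lies on a cycle into two dangling edges. This gives a connected gadget whose matrix $M$ satisfies $\operatorname{tr}(M\Lambda)=0$.

By the Cayley–Hamilton theorem, $(M\Lambda)^2=cI$ for some $c$. Two copies in series therefore have the matrix
$$
M\Lambda M=c\cdot\operatorname{diag}(1,1/\lambda).
$$
Its entry $c$ is the value of the instance obtained by fixing both dangling edges to $0$. That instance is connected and not $\Delta$-regular, so $c\ne0$ by the assumption of this case.

Now take the endpoint of one dangling edge. Multiply its signature by a rational $t>1$ on the inputs where that edge has colour $1$. The signature stays available if $t$ is close to $1$, and the matrix becomes $c\cdot\operatorname{diag}(1,t/\lambda)$. Then $\ell$ copies in series have the matrix $c^\ell\operatorname{diag}(1,t^\ell/\lambda)$, and $\ell$ is arbitrary. ∎

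*Proof of Theorem 1.2(2).* Fix a gadget from Lemma 6.3 with $\mu$ so large that $\eta=\mathrm i/(\lambda\sqrt\mu)$ has modulus below $r$. Let $H$ have maximum degree $3$. Replace each edge of $H$ by a copy of the gadget. Give each original vertex the signature that equals $1$ at $\mathbf 0$, equals $\eta$ on inputs with exactly one $1$, and is zero elsewhere.

The resulting graph $G$ is simple and has maximum degree at most $\Delta$. Its size is linear in that of $H$, and its signatures come from a fixed finite set of available signatures. An assignment contributes only if the two dangling edges of each gadget agree and the gadgets where they have colour $1$ form a matching of $H$. Hence
$$
Z(G,\pi,\lambda)=c^{|E(H)|}\,Z_{\mathcal M}(H,\eta^2\lambda^2\mu)=c^{|E(H)|}\,Z_{\mathcal M}(H,-1).
$$
Since $c$ is a fixed non-zero algebraic number, Theorem 6.1 and Lemma 2.1(2) give the result. ∎

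*Proof of Theorem 1.1.* Lemma 4.1 gives zero-freeness for $\lambda(\mathbf z)\le\lambda^*$ and shows that $\lambda_c=\lambda^*$. The FPTAS and the hardness statement then follow from Theorem 1.2, and the FPRAS from Theorem 1.4. ∎
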